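\documentclass{llncs}
\usepackage{amsmath,amssymb,booktabs,geometry}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\newcommand{\E}{\mathrm{E}}

\begin{document}
\title{Polylogarithmic Hardness of Evaluating Read-Once Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\section{Introduction}

In Stochastic Boolean Function Evaluation (SBFE), we are given a Boolean function $f$ and must learn its value on a hidden input $x$. The bits of $x$ are independent, bit $x_i$ equals 1 with a known probability $p_i$, and testing it costs $c_i$. We want a testing strategy of least expected cost. When $f$ is a read-once formula, the problem is called sequential testing of series-parallel systems in Operations Research~\cite{BU,U}, and probabilistic and-or tree resolution in Artificial Intelligence~\cite{GHJM}.

In this paper, we show that the SBFE problem for read-once formulas is hard even to approximate. We prove that for some constant $c>0$, no polynomial-time or quasi-polynomial-time algorithm achieves an approximation factor of $(\log n)^c$, unless \textsf{NP} has randomized quasi-polynomial-time algorithms. This holds for formulas of depth 4. At depth 6 it holds even with unit costs and the uniform distribution.

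Previously, the problem was known to be solvable in polynomial time at depth~2 \cite{BU,GHJM,KKM}. Its complexity for general read-once formulas has long been open (cf.~\cite{GHJM,DHK}), and to our knowledge no hardness result for this class has been published. Under the assumption above, our result rules out an exact algorithm, a constant-factor approximation, and an approximation within any power of $\log\log n$.

Hardness is known when variables may be repeated. Allen et al.~\cite{AHKU}, following Cox et al.~\cite{CQK}, observed that if all probabilities are close to 0, then the cost of evaluating a monotone DNF formula is governed by the cheapest set of variables meeting every term. We use this observation in our basic gadget. It cannot be applied directly to a read-once formula, where such a set is easy to find.

Our proof has two parts. We first construct a DNF formula that is rarely true, and that is either cheap to evaluate or expensive even to learn anything about. This gap grows under composition. We then replace the DNF formula by a read-once formula. The read-once formula has many unwanted terms, but we assign costs and probabilities so that no strategy can afford to verify them.

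We do not know how large the exponent $c$ can be made. Our value is small, and an $O(\log n)$-approximation is not ruled out.

\section{Evaluation of read-once formulas}

An \emph{instance} of the SBFE problem consists of a formula $f(x_1,\ldots,x_n)$, probabilities $0<p_i<1$, and positive costs $c_i$. An \emph{evaluation strategy} tests variables one at a time, adaptively, and stops only when the outcomes determine $f(x)$. We write OPT for the least expected cost of an evaluation strategy. An algorithm has approximation factor $A$ if the strategy it carries out has expected cost at most $A\cdot\mathrm{OPT}$. Its running time is the time it needs to select each test, and it may be randomized.

Testing the variables from cheapest to most expensive gives a factor of $n$ for every function~\cite{KKM}. For read-once formulas, most work has concerned depth-first strategies, which finish a subformula before leaving it. Tarsi~\cite{T} proved that they are optimal for balanced formulas with identical variables. Greiner et al.~\cite{GHJM} showed that they are optimal at depth 2 and can be far from optimal in general. Happach et al.~\cite{HHL} approximated the best \emph{non-adaptive} strategy within a constant factor in pseudo-polynomial time. However, Hellerstein et al.~\cite{HKLW} showed that adaptivity can save a polynomial factor. Blanc et al.~\cite{BLT} gave an algorithm for a variant of SBFE in which the strategy is allowed to err.

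Table~\ref{tab} places our results among the earlier ones.

\begin{table}
\centering
\caption{The SBFE problem for read-once formulas}
\label{tab}
\begin{tabular}{p{2.4cm}p{5cm}p{5.6cm}}
\toprule
depth & arbitrary costs and probabilities & unit costs, uniform distribution\\
\midrule
2 & polynomial time~\cite{BU,GHJM,KKM} & polynomial time~\cite{BU,GHJM,KKM}\\
4 or more & no $(\log n)^c$-approximation (\S\ref{sec:ro}) & \\
6 or more & no $(\log n)^c$-approximation (\S\ref{sec:ro}) & no $(\log n)^c$-approximation (\S\ref{sec:unif})\\
any & $n$-approximation~\cite{KKM} & $n$-approximation~\cite{KKM}\\
\bottomrule
\end{tabular}

\smallskip
\parbox{13cm}{The negative results assume $\textsf{NP}\not\subseteq\textsf{BPQP}$.}
\end{table}

\section{Preliminaries}

\subsection{Definitions}

All our formulas are monotone and use AND and OR gates of unbounded fan-in. A formula is \emph{read-once} if no variable occurs twice. Its \emph{depth} is the largest number of gates on a path from the root to a leaf. The \emph{terms} of a formula are the conjunctions obtained by multiplying it out into DNF. A formula is \emph{$r$-partite} if its variables are divided into $r$ classes and every term has exactly one variable from each class.

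A \emph{strategy} is any randomized adaptive testing procedure that never repeats a test. Unlike an evaluation strategy, it may stop whenever it likes. A strategy \emph{verifies} a term if it tests all variables of the term and finds that they equal 1. It \emph{certifies} $f$ if it verifies some term of $f$. By monotonicity, an evaluation strategy certifies $f$ whenever $f(x)=1$.

Suppose the input consists of independent blocks. If we fix the coins of a strategy and all blocks but one, we get a strategy for the remaining block, which we call the \emph{induced} strategy.

Logarithms are base 2. The \emph{distance} between distributions is total variation distance. \textsf{QP} and \textsf{BPQP} denote deterministic and bounded-error randomized time $2^{(\log N)^{O(1)}}$ on inputs of length $N$.

\subsection{A covering problem}

We use the following consequence of the PCP theorem and the parallel repetition theorem~\cite{ALMSS,R} (see~\cite{F} for regularity). For every $\eta>0$ there are finite sets $\Sigma_A,\Sigma_B$ for which the following problem is \textsf{NP}-hard. The input is a biregular bipartite graph with sides $A$ and $B$, and a map $\pi_{ab}:\Sigma_A\to\Sigma_B$ for each edge $ab$. A labeling of $A$ by $\Sigma_A$ and of $B$ by $\Sigma_B$ satisfies $ab$ if $\pi_{ab}$ takes the label of $a$ to the label of $b$. We must decide whether some labeling satisfies every edge, or none satisfies more than an $\eta$ fraction.

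Fix $\alpha=1200$. The next lemma is a version of the reduction of Lund and Yannakakis~\cite{LY}.

\begin{lemma}\label{lem:cover}
There are constants $d$ and $\beta>0$ for which the following problem is \textsf{NP}-hard. The input is a hypergraph with $d$ vertex classes, no isolated vertices, and $m$ distinct edges, each having exactly one vertex in each class. The number $m$ is a power of 2, and the vertices have weights in $[1/m,m]$. We must distinguish two cases.
\begin{itemize}
\item \emph{Yes case:} some vertex set of weight at most 1 meets every edge.
\item \emph{No case:} every vertex set of weight at most $\alpha$ misses at least $\beta m$ edges.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\eta=1/(16\alpha^2)$. Create vertices $(a,s)\in A\times\Sigma_A$ of weight $1/(2|A|)$, and vertices $(b,s')\in B\times\Sigma_B$ of weight $1/(2|B|)$. There is one class for each label on each side, and one extra class. For each graph edge $ab$ and each $P\subseteq\Sigma_B$, create the hyperedge
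\[
\{(a,s):\pi_{ab}(s)\notin P\}\ \cup\ \{(b,s'):s'\in P\}.
\]
Repeat the hyperedges, with multiplicities within a factor 2 of each other, so that their number $m$ is a power of 2 larger than $\alpha$. Finally, in each class that a hyperedge misses, give it a private vertex of weight $m$.

A labeling that satisfies every graph edge gives a set of weight 1 meeting every hyperedge.

Suppose no labeling satisfies more than an $\eta$ fraction of the edges, and consider a vertex set of weight at most $\alpha$. It has no private vertices, so it assigns a list of labels to each node of the graph. The two lists on a random graph edge have expected total size at most $2\alpha$. Hence on at least half of the edges their total size is at most $4\alpha$.

If such an edge has a consistent pair of labels in its lists, then a random choice from the lists satisfies it with probability at least $1/(4\alpha^2)$. So these edges make up at most a quarter of all edges, and at least a quarter of all edges $ab$ have no consistent pair. For each of them, let $P$ be the image under $\pi_{ab}$ of the list of $a$. The corresponding hyperedge is missed. We may therefore take $\beta=2^{-|\Sigma_B|}/8$.
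\end{proof}

From now on we fix such a hypergraph. It has at most $dm$ vertices. We assume that $m$ is larger than any constant we need, which can be arranged by further repetition. We also fix an even constant $\ell\ge2$ with
\begin{equation}\label{eq:ell}
(1-\beta)^{\ell/2}\le \frac{2}{\alpha\ell},
\end{equation}
and we set $r=d\ell+2$ and $k=2r+5$.

\section{Opaque instances and substitution}

To compose instances, we need to express that a strategy learns almost nothing about the value of a function until it has paid a large cost. The following definition is a distributional form of the sabotage complexity of Ben-David and Kothari~\cite{BK}. The simulation in Lemma~\ref{lem:sim} follows the method of~\cite{BK} and of Gavinsky et al.~\cite{GLSS}.

Given a pair of random inputs $(X^0,X^1)$, a \emph{hit} is a test of a position where $X^0$ and $X^1$ differ. Until the first hit, a strategy behaves identically on the two inputs. An instance with function $h$ is \emph{$(\delta,\Gamma)$-opaque} if there is a pair $(X^0,X^1)$ with two properties.
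\begin{itemize}
\item For $b=0,1$, the distribution of $X^b$ is within distance $\delta$ of the distribution of $x$ conditioned on $h(x)=b$.
\item Every strategy, when run on $X^0$, makes a hit with probability at most $\E[\mathrm{cost}]/\Gamma$.
\end{itemize}

We first show that tests made after the first hit need not be counted.

\begin{lemma}\label{lem:first}
For such a pair, every strategy $S$ makes a hit with probability at most $6\,\E[C]/\Gamma$. Here $C$ is the cost of $S$ up to and including its first hit, or its total cost if there is no hit.
\end{lemma}

\begin{proof}
Let $S'$ follow $S$ on $X^0$, but halt early as soon as the conditional probability that it has already made a hit, given its coins and the outcomes so far, is at least $1/2$. Whenever $S'$ makes a test, the conditional probability of no earlier hit exceeds $1/2$. Thus $\E[\mathrm{cost}(S')]\le 2\E[C]$. The probability that $S'$ halts early is at most $2\Pr[S'\text{ hits}]$. Hence
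\[
\Pr[S\text{ hits}]\le 3\Pr[S'\text{ hits}]\le 6\,\E[C]/\Gamma .
\]
\end{proof}

We now describe substitution. Take an instance $(f,p,c)$ on variables $y_1,\ldots,y_n$, and instances $h_1,\ldots,h_n$ on disjoint blocks of variables, with $\Pr[h_i=1]=p_i$. The \emph{composed instance} has the function $f(h_1,\ldots,h_n)$. Its probabilities are those of the blocks, and the costs in block $i$ are multiplied by $c_i$.

Suppose each $h_i$ is $(\delta,\Gamma)$-opaque, and draw the pairs $(X_i^0,X_i^1)$ independently. For $y\in\{0,1\}^n$, let $X(y)=(X_1^{y_1},\ldots,X_n^{y_n})$. Any strategy $S$ for the composed instance gives a strategy $S^*$ for $f$, as follows. Strategy $S^*$ draws the pairs itself and simulates $S$ on $X(y)$. It needs $y_i$ only when $S$ first makes a hit in block $i$, and it tests $y_i$ at that moment.

\begin{lemma}\label{lem:sim}
For every $y$, the expected cost of $S^*$ on $y$ is at most $6/\Gamma$ times the expected cost of $S$ on $X(y)$. If $f$ is $(\delta',\Gamma')$-opaque, then the composed instance is $(\delta'+n\delta,\ \Gamma\Gamma'/6)$-opaque.
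\end{lemma}

\begin{proof}
Fix $y$, and apply Lemma~\ref{lem:first} to the strategy induced by $S$ on block $i$. It shows that $c_i\Pr[S^*\text{ tests }y_i]$ is at most $6/\Gamma$ times the expected cost of $S$ in that block. Summing over $i$ gives the first claim.

For the second, let $(Y^0,Y^1)$ be the pair for $f$, drawn independently of the other pairs, and consider $(X(Y^0),X(Y^1))$. If all the pairs had exactly the required conditional distributions, so would this one. Hence its error is at most $\delta'+n\delta$.

A hit for this pair is a hit in some block $i$ with $Y^0_i\ne Y^1_i$. So when $S$ makes a hit on $X(Y^0)$, the strategy $S^*$ makes a hit on $Y^0$. This has probability at most $\E[\mathrm{cost}(S^*)]/\Gamma'\le 6\,\E[\mathrm{cost}(S)]/(\Gamma\Gamma')$.
\end{proof}

\section{Hardness for formulas that are rarely true}\label{sec:dnf}

In this section variables may be repeated. We build a formula that can be evaluated at expected cost 1 in the yes case, and that is opaque with $\Gamma\ge\log m$ in the no case.

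\subsection{The basic gadget}

Let $\Phi$ be the DNF formula with a variable for each vertex of the hypergraph and a term for each edge. In the no case, a strategy that spends $\alpha$ on $\Phi$ overlooks only a $\beta$ fraction of the terms. To make this loss matter, we put $\ell$ copies of $\Phi$ in series.

Let $\theta=m^{-a}$ for an integer $a\ge k$, and let $\rho=\theta^k$. A \emph{unit} is a formula
\[
y\wedge\Phi_1\wedge\cdots\wedge\Phi_\ell\wedge z,
\]
where the $\Phi_i$ are copies of $\Phi$ on disjoint variables. We call $y$ \emph{stage} 0, $\Phi_i$ stage $i$, and $z$ stage $\ell+1$. The variables of $\Phi_i$ have the weights of their vertices, and $y$ and $z$ have weight 1. Let
\[
s_0=1,\qquad s_i=\rho\,(m\rho^d)^{i-1}\quad(1\le i\le \ell+1),\qquad g=s_{\ell+1}.
\]
The \emph{raw cost} of a variable in stage $i$ is its weight divided by $s_i$.

The gadget $T_\theta$ is the OR of $M=\theta/(g\rho)$ units on disjoint variables. Note that $M$ is an integer. The cost of a variable in $T_\theta$ is its raw cost divided by $M(2\ell+2)$. The gadget is $r$-partite, it has $Mm^\ell=\theta\rho^{-r}$ terms, and it has at most $\rho^{-r}$ variables.

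\begin{lemma}\label{lem:yes}
In the yes case, if every variable has probability at most $\rho$, then $T_\theta$ can be evaluated at expected cost at most 1.
\end{lemma}

\begin{proof}
Evaluate each unit stage by stage, stopping at the first false stage. Stage $i$ is reached with probability at most $s_i$. To evaluate $\Phi_i$, first test a set of weight at most 1 that meets every term. If all outcomes are 0, then $\Phi_i$ is false. Otherwise, which happens with probability at most $dm\rho$, test the remaining variables, whose weight is at most $dm^2$. The expected weight tested is at most 2. So the expected raw cost of a unit is at most $2\ell+2$.
\end{proof}

For the rest of this subsection, all variables have the same probability $q\in[(1-2\rho)\rho,\ \rho]$. Since $m$ is large,
\begin{equation}\label{eq:small}
(1-2\rho)^r(1-\rho)^{dm\ell+1}\ \ge\ 1-\theta .
\end{equation}

A unit is \emph{live} if its stages $0,\ldots,\ell$ are all true. It is \emph{pure} if $y=1$ and the 1's of each $\Phi_i$ form exactly one edge. Pure units are live. By a union bound, a unit is live with probability at most $g$, and it is live but not pure with probability at most $g\cdot dm\ell\rho$. By~\eqref{eq:small}, it is pure with probability at least $(1-\theta)g$, and it is true with probability between $(1-\theta)g\rho$ and $g\rho$. Since $Mg\rho=\theta$, we get
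\begin{equation}\label{eq:prob}
(1-2\theta)\theta\ \le\ \Pr[T_\theta=1]\ \le\ \theta .
\end{equation}

\begin{lemma}\label{lem:unit}
In the no case, consider any strategy for a single unit that halts when it tests $z$. Then
\[
\Pr[\text{the unit is pure and $z$ is tested}]\ \le\ \frac{4g}{\alpha\ell}\,\E[\text{raw cost}].
\]
\end{lemma}

\begin{proof}
Choose edges $e_1,\ldots,e_\ell$ independently and uniformly. We define assignments $W_0,\ldots,W_{\ell+1}$ to the variables other than $z$. In $W_0$ all variables are 0. For $i\ge1$, the 1's of $W_i$ are $y$ and the edges $e_1,\ldots,e_{i-1}$, placed in stages $1,\ldots,i-1$.

The events that the actual input has the form of $W_i$ are disjoint. By~\eqref{eq:small}, the $i$th event has probability between $s_i/2$ and $s_i$. Conditioned on it, the input is distributed as $W_i$.

Run the strategy on all the $W_i$ with the same coins. In the run on $W_i$, let
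\begin{itemize}
\item $C_i$ be the expected weight tested in stage $i$,
\item $a_i$ be the probability of a test in stage $i$ or later, and
\item $b_i$ be the probability of a test in a stage later than $i$.
\end{itemize}
A test in a stage later than $i$ has raw cost at least $1/(ms_{i+1})\ge 1/(m^2\rho s_i)$. Therefore
\begin{equation}\label{eq:cost}
\E[\text{raw cost}]\ \ge\ \frac12\sum_{i=0}^{\ell}\Big(C_i+\frac{b_i}{m^2\rho}\Big).
\end{equation}

Since $W_0$ and $W_1$ differ only in $y$, we have $a_1\le C_0+b_0$. For $1\le i\le\ell$, let $S_i$ be the set of vertices tested in stage $i$ on $W_i$. This set is independent of $e_i$. If it misses $e_i$, the runs on $W_i$ and $W_{i+1}$ coincide, so
\[
a_{i+1}\le\Pr[S_i\cap e_i\ne\emptyset]+b_i .
\]
The set $S_i$ is nonempty with probability at most $a_i$, and it has weight more than $\alpha$ with probability at most $C_i/\alpha$. If its weight is at most $\alpha$, it meets at most a $1-\beta$ fraction of the edges. We thus have both
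\[
a_{i+1}\le a_i+b_i\qquad\text{and}\qquad a_{i+1}\le(1-\beta)a_i+\frac{\beta C_i}{\alpha}+b_i .
\]

Fix $j$ with $\ell/2<j\le\ell$. Using the second inequality for $i\le j$ and the first for $i>j$, we obtain
\[
a_{\ell+1}\le(1-\beta)^{j}C_0+\frac1\alpha\sum_{i=1}^{j}\beta(1-\beta)^{j-i}C_i+\sum_{i=0}^{\ell}b_i .
\]
Now average over the $\ell/2$ values of $j$. For each $i$, the coefficients $\beta(1-\beta)^{j-i}$ sum to at most 1. By~\eqref{eq:ell}, and because $m^2\rho\le2/(\alpha\ell)$,
\[
a_{\ell+1}\ \le\ \frac{2}{\alpha\ell}\sum_{i=0}^{\ell}\Big(C_i+\frac{b_i}{m^2\rho}\Big)\ \le\ \frac{4}{\alpha\ell}\,\E[\text{raw cost}],
\]
where the last step is~\eqref{eq:cost}. The probability in the statement is at most $g\,a_{\ell+1}$.
\end{proof}

The expected number of live units in $T_\theta$ is close to
\[
\lambda=Mg=\theta/\rho=\theta^{-2r-4},
\]
which is very large. Finding live units therefore says little about the value of $T_\theta$, unless their $z$ variables are tested too.

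\begin{lemma}\label{lem:opaque}
In the no case, $T_\theta$ is $(3\theta^{r+2},12)$-opaque.
\end{lemma}

\begin{proof}
Draw an assignment $\omega$ to all variables other than the $z$'s from the product distribution, and let $N$ be the number of live units. In both $X^0$ and $X^1$, use $\omega$, and use the same independent random values for the $z$'s of the units that are not live. In $X^0$, set $z=0$ in all live units.

If $N>0$, choose a set $D$ of live units by including each with probability $q$, conditioned on $D\neq\emptyset$. Call the outcome \emph{bad} if $N<\lambda/4$ or if $D$ contains a unit that is not pure. If it is bad, let $X^1=X^0$. Otherwise, obtain $X^1$ from $X^0$ by setting $z=1$ in the units of $D$.

We first bound the probability of a bad outcome. The variable $N$ is binomial, with mean in $[\lambda/2,\lambda]$. By Chebyshev's inequality, $\Pr[N<\lambda/4]\le16/\lambda$. Given $\omega$ with $N\ge\lambda/4$, each live unit belongs to $D$ with probability
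\begin{equation}\label{eq:D}
\frac{q}{1-(1-q)^N}\ \le\ \frac{q}{1-e^{-q\lambda/4}}\ \le\ \frac8\lambda .
\end{equation}
The expected number of live units that are not pure is at most $\lambda\,dm\ell\rho$. So the outcome is bad with probability at most $16/\lambda+8dm\ell\rho\le\theta^{r+2}$.

Next we compare $X^b$ with the true conditional distribution. Apart from bad outcomes, the $z$'s in $X^b$ have the correct distribution given $\omega$ and $T_\theta=b$. Conditioning on $T_\theta=b$ multiplies the probability of $\omega$ by $w_b/\E[w_b]$, where $w_0=(1-q)^N$ and $w_1=1-w_0$.

Each $w_b$ is a $q$-Lipschitz function of $N$, so its variance is at most $q^2\lambda$. By~\eqref{eq:prob}, $\E[w_b]\ge\theta/4\ge\lambda q/4$. Thus the conditioning moves the distribution of $\omega$ by a distance of at most
\[
\frac{q\sqrt\lambda}{2\E[w_b]}\le\frac{2}{\sqrt\lambda}=2\theta^{r+2}.
\]
The total error is at most $3\theta^{r+2}$.

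Finally, run a strategy on $X^0$. Given $\omega$, the set $D$ is independent of the run. By~\eqref{eq:D},
\[
\Pr[\text{hit}]\le\frac8\lambda\sum_{j=1}^M\Pr[\text{unit $j$ is pure and its $z$ is tested}].
\]
The units of $X^0$ are independent, and their variables other than $z$ have the product distribution. So Lemma~\ref{lem:unit} applies to the strategy induced on each unit, halted when it tests $z$. We get
\[
\Pr[\text{hit}]\le\frac{32}{M\alpha\ell}\,\E[\text{raw cost}]=\frac{32(2\ell+2)}{\alpha\ell}\,\E[\text{cost}]\le\frac{96}{\alpha}\,\E[\text{cost}]\le\frac{\E[\text{cost}]}{12}.
\]
\end{proof}

\subsection{Amplifying the gap}

Let $t=\lceil\log\log m\rceil$. For $0\le j\le t$, let $\theta_j=m^{-k^{t-j+1}}$, so that $\theta_{j-1}=\theta_j^k$. Let $H_0$ be a single variable with cost 1 and probability $\theta_0$. Obtain $H_j$ by substituting a copy of $H_{j-1}$ for every variable of $T_{\theta_j}$.

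For the rest of the paper, we write
\[
H=H_t,\qquad \theta=\theta_t=m^{-k},\qquad \Gamma=2^t\ge\log m,\qquad L=r^t .
\]

\begin{lemma}\label{lem:H}
The formula $H$ is $L$-partite and has $V\le\theta_0^{-2r}$ variables. The number $Z$ of its true terms satisfies $\E[Z]=\theta$ and $\Pr[Z\ge1]\ge(1-2\theta)\theta$.

In the yes case, $H$ can be evaluated at expected cost at most 1, even if the probabilities of its variables are lowered. In the no case, $H$ is $(\theta,\Gamma)$-opaque.
\end{lemma}

\begin{proof}
We use induction on $j$. A class of $H_j$ is given by a class of the gadget and a class of $H_{j-1}$, so $H_j$ is $r^j$-partite. Also $V\le\prod_{j=1}^t\theta_{j-1}^{-r}\le\theta_0^{-2r}$.

The gadget $T_{\theta_j}$ has $\theta_j\theta_{j-1}^{-r}$ terms, each with $r$ variables. So the expected number of true terms of $H_j$ is $\theta_j$. By~\eqref{eq:prob}, $\Pr[H_j=1]\in[(1-2\theta_j)\theta_j,\theta_j]$. This is the condition on $q$ that is needed at the next level.

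In the yes case, follow the strategy of Lemma~\ref{lem:yes}, replacing each test by a recursive evaluation of a copy of $H_{j-1}$. That copy is independent of all earlier outcomes, so the expected cost stays at most 1. This uses only upper bounds on the probabilities.

In the no case, we claim that $H_j$ is $(\theta_j^{r+1},2^j)$-opaque. This is clear for $j=0$. For $j\ge1$, Lemmas~\ref{lem:sim} and~\ref{lem:opaque} give the second parameter $12\cdot2^{j-1}/6=2^j$. The error is at most
\[
3\theta_j^{r+2}+\theta_{j-1}^{-r}\,\theta_{j-1}^{r+1}=3\theta_j^{r+2}+\theta_j^k\le\theta_j^{r+1}.
\]
\end{proof}

\section{Hardness of the SBFE problem for read-once formulas}\label{sec:ro}

Let $V_1,\ldots,V_L$ be the classes of $H$. For a term $\tau$ of $H$, let $\tau_j$ be its variable in $V_j$. The read-once formula $\bigwedge_j\bigvee_{u\in V_j}x_u$ has all the terms of $H$, along with many others. We attach additional \emph{key variables} that make the others expensive to verify.

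Give each variable $u$ of $H$ a codeword $\chi(u)$ of length $\nu=2\lceil\log V\rceil$, consisting of its index in binary followed by the complement of that string. If $u\ne u'$, then there is a position where $\chi(u)$ is 1 and $\chi(u')$ is 0.

A \emph{slot} is a pair $(j,i)$ with $1\le j\le L$ and $1\le i\le\nu$. Number the slots $s=0,\ldots,L\nu-1$. Set
\[
\Lambda=2L\nu,\qquad \varepsilon=\theta_0^{4rL+1},\qquad \sigma=\varepsilon^{\Lambda}.
\]
Each key variable has a \emph{level} $v\in\{0,\ldots,\Lambda-1\}$. It equals 1 with probability $\varepsilon$, and it costs $\Gamma\varepsilon^{-v}$. We form two kinds of conjunctions of new key variables.
\begin{itemize}
\item For $u\in V_j$, the conjunction $I_u$ has one variable for each slot $s=(j,i)$ with this $j$. Its level is $2s+\chi(u)_i$.
\item For a term $\tau$ of $H$, the conjunction $J_\tau$ has one variable for every slot $s=(j,i)$. Its level is $2s+1-\chi(\tau_j)_i$.
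\end{itemize}
Now define
\[
R=\Big(\bigvee_\tau J_\tau\Big)\wedge\bigwedge_{j=1}^L\ \bigvee_{u\in V_j}\big(x_u\wedge I_u\big),
\]
where each $x_u$ keeps its cost and probability from $H$. Let $F$ be the OR of $m/(\theta\sigma)$ copies of $R$ on disjoint variables. Then $F$ is a read-once formula of depth 4.

The quantities $\Gamma$, $L$, $\Lambda$, $\log(1/\theta_0)$ and $\log(1/\sigma)$ are all $(\log m)^{O(1)}$. So $F$ has $2^{(\log m)^{O(1)}}$ variables and can be constructed in time $2^{(\log m)^{O(1)}}$. All costs and their reciprocals obey the same bound, as do the reciprocals of the probabilities. Every probability is a power of 2.

A term of $R$ is specified by a term $\tau$ of $H$ and variables $u_1\in V_1,\ldots,u_L\in V_L$. So $R$ has at most $V^{2L}\le\theta/\varepsilon$ terms. Each has two key variables in each slot. We call a term \emph{matched} if $u_j=\tau_j$ for all $j$. A matched term has exactly one key variable at every level. In an unmatched term, by the property of the codewords, there is a slot $s$ in which both key variables have level $2s+1$.

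We begin with the upper bound. For use in the next section, we allow the probabilities to be slightly lower than specified.

\begin{lemma}\label{lem:upper}
Suppose each probability $p_i$ of $F$ is replaced by some $p_i'\in[(1-p_i)p_i,\ p_i]$. Then $\Pr[F=1]\ge1-e^{-m/2}$. In the yes case, $F$ can be evaluated at expected cost at most $5/(\theta\sigma)$.
\end{lemma}

\begin{proof}
Lowering the probabilities amounts to changing each 1 to a 0 independently, with probability at most $p_i$. So in each copy of $R$, the formula $H$ is true with probability at least $(1-\theta_0)^L(1-2\theta)\theta$. The key variables of a given matched term are all 1 with probability at least $(1-\varepsilon)^\Lambda\sigma$. The product of these two bounds is at least $\theta\sigma/2$, and the first claim follows.

In the yes case, process the copies one after another. In each, evaluate $H$ as in Lemma~\ref{lem:H}. If $H$ is true, we have verified some term $\tau$ of $H$. Test the key variables of the corresponding matched term in increasing order of level, until a 0 is found. If none is found, $F$ is certified and we stop.

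Once we begin on the key variables, level $v$ is reached with probability at most $\varepsilon^v$. So a copy has expected cost at most $1+\theta\Lambda\Gamma\le2$. It certifies $F$ with probability at least $\theta\sigma/2$. Hence the expected cost of this process is at most $4/(\theta\sigma)$.

If every copy fails, test all remaining variables. This adds at most $e^{-m/2}\,2^{(\log m)^{O(1)}}\le1$ to the expected cost.
\end{proof}

\begin{lemma}\label{lem:lower}
In the no case, every strategy satisfies
\[
\Pr[\text{it certifies }F]\ \le\ \frac{5\theta\sigma}{\Gamma}\,\E[\mathrm{cost}]+5m\theta .
\]
\end{lemma}

\begin{proof}
It is enough to show that a strategy $S$ for a single copy of $R$, with expected cost $C$, certifies $R$ with probability at most $\theta\sigma(5C/\Gamma+5\theta)$. The lemma then follows by summing over the strategies induced on the $m/(\theta\sigma)$ copies.

We consider first the unmatched terms. Fix one, and a slot $s$ in which both of its key variables have level $2s+1$. Let $Y$ be the set of its key variables in slots $s$ and higher. Then $|Y|=\Lambda-2s$, and every variable in $Y$ costs at least $\Gamma\varepsilon^{-(2s+1)}$.

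The event that $S$ tests some variable in $Y$ has probability at most $\varepsilon^{2s+1}C/\Gamma$. It is determined by the coins and the variables outside $Y$, so it is independent of the values in $Y$. Thus $S$ verifies the term with probability at most
\[
\varepsilon^{\Lambda-2s}\cdot\varepsilon^{2s+1}C/\Gamma=\varepsilon\sigma C/\Gamma .
\]
Summing over at most $\theta/\varepsilon$ terms, $S$ verifies an unmatched term with probability at most $\theta\sigma C/\Gamma$.

We now consider the matched terms. Let $B$ be the event that the total cost of $S$ reaches $\Gamma$. Let $S'$ follow $S$, but halt just before a test that would bring the total cost to $\Gamma$ or more. Every key variable costs at least $\Gamma$. So $S'$ is a strategy for $H$, its run determines whether $B$ occurs, and $B$ is independent of the key variables.

A term can be verified only if $B$ occurs. Let $Z$ be the number of true terms of $H$. By Lemma~\ref{lem:H}, $\E[Z]-\Pr[Z\ge1]\le2\theta^2$. Hence $S$ verifies a matched term with probability at most
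\begin{equation}\label{eq:matched}
\sigma\,\E[Z\cdot 1_B]\ \le\ \sigma\big(\theta\Pr[B\mid H=1]+2\theta^2\big).
\end{equation}

Let $(X^0,X^1)$ be the pair showing that $H$ is $(\theta,\Gamma)$-opaque. The runs of $S'$ on $X^0$ and $X^1$ agree unless there is a hit. So
\[
\Pr[B\mid H=1]\ \le\ \Pr[B\mid H=0]+2\theta+\E[\text{cost of $S'$ on }X^0]/\Gamma .
\]
Since $\Pr[H=0]\ge1/2$, the expected cost of $S$ given $H=0$ is at most $2C$. By Markov's inequality, $\Pr[B\mid H=0]\le2C/\Gamma$. The cost of $S'$ is always less than $\Gamma$, so its expectation on $X^0$ is at most $2C+\theta\Gamma$. Therefore $\Pr[B\mid H=1]\le4C/\Gamma+3\theta$.

It follows that~\eqref{eq:matched} is at most $\theta\sigma(4C/\Gamma+5\theta)$. Adding the bound for unmatched terms completes the proof.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ for which the following hold for the SBFE problem on monotone read-once formulas of depth 4 with $n$ variables.
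\begin{enumerate}
\item Unless $\textsf{NP}\subseteq\textsf{BPQP}$, no quasi-polynomial-time algorithm has approximation factor $(\log n)^c$.
\item Unless $\textsf{NP}\subseteq\textsf{QP}$, no deterministic quasi-polynomial-time algorithm estimates \emph{OPT} within a factor of $(\log n)^c$.
\end{enumerate}
\end{theorem}

\begin{proof}
Construct $F$ from the hypergraph of Lemma~\ref{lem:cover}. Since $\log n\le(\log m)^{O(1)}$, we can choose $c$ so that $A=(\log n)^c\le(\log m)^{1/3}$. Then $A^2/\Gamma$ tends to 0 as $m$ grows, and so does $m\theta$. A running time that is quasi-polynomial in $n$ is also quasi-polynomial in $m$.

Suppose we have an algorithm with approximation factor $A$. Draw a random input and run the algorithm on it. Abort just before its cost would exceed $20A/(\theta\sigma)$, and accept if it has certified $F$.

In the yes case, Lemma~\ref{lem:upper} and Markov's inequality show that we accept with probability at least $3/4-e^{-m/2}\ge2/3$. In the no case, apply Lemma~\ref{lem:lower} to the aborted strategy. It shows that we accept with probability at most $100A/\Gamma+5m\theta\le1/3$. This proves the first statement.

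For the second, recall that an evaluation strategy certifies $F$ whenever $F$ is true. So in the no case, Lemmas~\ref{lem:upper} and~\ref{lem:lower} give $\mathrm{OPT}\ge\Gamma/(10\theta\sigma)$. In the yes case, $\mathrm{OPT}\le5/(\theta\sigma)$. The ratio of these bounds is $\Gamma/50>A^2$, so an estimate within a factor of $A$ distinguishes the two cases.
\end{proof}

A monotone read-once formula is the $s$-$t$ connectivity function of a two-terminal series-parallel multigraph with one edge per variable. Theorem~\ref{thm:main} therefore also applies to the connectivity testing problem of Fu et al.~\cite{Fu}, restricted to these graphs.

\section{Unit costs and the uniform distribution}\label{sec:unif}

The formula $F$ uses a wide range of costs and probabilities. Two more levels of gates remove the need for both.

\begin{corollary}
Theorem~\ref{thm:main} holds, with a possibly smaller constant $c>0$, for monotone read-once formulas of depth 6 with unit costs and the uniform distribution.
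\end{corollary}

\begin{proof}
Multiply the costs of $F$ by a common factor $K=2^{(\log m)^{O(1)}}$ so that all are at least 1, and round each up to a power of 2. Call the new costs $c_i$.

Let $h_i$ be a read-once DNF formula with $c_i$ terms, each consisting of $\log(c_i/p_i)$ uniformly random variables of cost $1/c_i$. Then
\[
p_i'=\Pr[h_i=1]=1-(1-p_i/c_i)^{c_i}\in[(1-p_i)p_i,\ p_i].
\]
Substitute the $h_i$ into the instance $(F,p',c)$. The resulting formula $F^*$ has depth 6, unit costs, the uniform distribution, and $2^{(\log m)^{O(1)}}$ variables. It is true with probability at least $1-e^{-m/2}$.

Each term of $h_i$ can be evaluated with at most 2 tests in expectation. So in the yes case, Lemma~\ref{lem:upper} shows that $F^*$ can be evaluated at expected cost at most $20K/(\theta\sigma)$.

For the no case, we first check that $h_i$ is $(0,1/2)$-opaque. Draw $X^0$ conditioned on $h_i=0$. Independently, draw the set $D$ of true terms conditioned on $h_i=1$, and obtain $X^1$ from $X^0$ by setting those terms to all 1's. Both inputs have exactly the required distributions. A given term is in $D$ with probability $(p_i/c_i)/p_i'\le2/c_i$, which is twice the cost of a test. So the probability of a hit is at most twice the expected cost.

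Let $S$ be a strategy for $F^*$. By Lemma~\ref{lem:sim}, the strategy $S^*$ for $(F,p',c)$ has at most 12 times the expected cost of $S$. If $S$ verifies a term of $h_i$, then it has made a hit in block $i$, because $X^0$ has no true term. So $S^*$ certifies $F$ whenever the simulated $S$ certifies $F^*$.

We can run $S^*$ under the original probabilities $p$ by reporting each observed 1 as a 0 with probability $1-p_i'/p_i$. Any term it verifies is then genuinely verified. Lemma~\ref{lem:lower} now gives
\[
\Pr[S\text{ certifies }F^*]\ \le\ \frac{60\,\theta\sigma}{K\Gamma}\,\E[\mathrm{cost}(S)]+5m\theta .
\]
After dividing costs by $K$, these are the bounds of Lemmas~\ref{lem:upper} and~\ref{lem:lower} up to constant factors. The proof of Theorem~\ref{thm:main} applies with the corresponding change of constants.
\end{proof}

Our formulas are true with high probability, so the hardness lies in finding a certificate. It does not carry over to strategies that are allowed a constant probability of error. The reduction also has quasi-polynomial size, so it does not establish \textsf{NP}-hardness. Our arguments leave open whether the factor $(\log n)^c$ can be raised to $\log n$ or beyond, and whether formulas of depth 3 admit a constant-factor approximation.

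\end{document}
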